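# Escher cycles beyond first order: a uniform quasipotential landscape and a tricritical switching line

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyse the Freidlin–Wentzell quasipotential of the nonreciprocal model of Schüttler, Jack and Cates, previously known to first order in the coupling $\gamma$. We prove that the perturbation series converges inside each basin, and we calculate the landscape to second order and the barriers to third. We also derive one formula that is accurate to $o(\gamma)$ uniformly on bounded sets. It includes a core of radius $\sqrt\gamma$ around the repeller, where the earlier formula has errors of order $\gamma$. Finally, we resolve the line on which the optimal path switches between direct and indirect routes. This line carries a tricritical point, whose height tends to $\sqrt{24/31}$ as $\gamma\to0$. Above that point the gradient of the quasipotential is continuous. Below it there is a kink of size $e^{-c/\gamma^2}$, and we obtain $c$ explicitly. The cause is a weakly detuned 1:2 resonance at the saddle.

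## I. Introduction

This paper concerns the probability landscape of an *Escher cycle*, in which noise drives a system around a closed sequence of metastable states in a preferred order. The name is due to Schüttler, Jack and Cates [1]. They introduced a two-variable example motivated by the nonreciprocal Ising model [2]; see [3] for a review of nonreciprocal physics.

For weak noise, the steady state and the transition rates are governed by the quasipotential [4]. Without detailed balance this function can have kinks, where distinct optimal paths exchange dominance [5,6]. Their geometry has been studied near saddles [7,8], at cusps [9] and near unstable foci [10]. The ratio of the eigenvalues at a saddle is known to be important [8]. Kogan [11] examined how singularities appear as a system is driven out of equilibrium.

Explicit results usually require perturbation theory. Bouchet, Gawędzki and Nardini [12] gave a recursion to all orders, valid near an attractor. Ref. [1] evaluated its first order for two families of paths: *direct* ones, and *indirect* ones that visit a saddle. The landscape was obtained by taking the smaller action. That construction needs an ad hoc adjustment near the basin boundaries, and it departs from the numerical results of [1] near the origin. It also cannot determine the order of the direct/indirect singularity, because the two actions differ there only at order $\gamma^2$. We know of no later calculation for this model that goes further.

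### A. Outline

We prove three results. The first extends the expansion of [1]. In particular, the clockwise and counter-clockwise barriers are analytic in $\gamma$, with

$$\Delta F^\pm=\tfrac14\mp\gamma+(2\ln2-1)\gamma^2\pm\left(\tfrac43\pi^2-12\right)\gamma^3+O(\gamma^4).$$

The second replaces the patching of branches by a single minimisation, valid across the basin boundaries and at the repeller. It is related to earlier treatments that minimise a first-order action over a degenerate family of paths [13].

The third concerns the direct/indirect switching line, which Ref. [1] describes as a first-order singularity everywhere below the saddle ($y<1$). We show that the kink begins only at $y_{\rm c}\approx0.880$, and that below this point it is smaller than any power of $\gamma$ at fixed $y$. Detuned resonances produce exponentially small effects of a similar kind in homoclinic bifurcations [14].

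Sections II and III define the model and the variational problem. Sections IV–VI derive the three results, and Sec. VII concludes. Technical proofs are in the Appendices.

## II. Model

The state $z=(x,y)$ evolves by

$$\dot z=R(z)+\sqrt{2\epsilon}\,\eta,\qquad R=-\nabla U+\gamma\Gamma,\qquad \Gamma=(y,-x),\tag{1}$$

where $\eta$ is unit white noise, $U=V(x)+V(y)$ and $V(x)=\frac14(1-x^2)^2$.

For $|\gamma|<\gamma_{\rm c}=1/\sqrt8$ there are four attractors A, B, C, D, labelled clockwise. There are also four saddles and a repeller O at the origin. The saddles adjacent to A are P, near $(0,1)$, and S, near $(-1,0)$. We have

$$z_{\rm A}=\left(-1+\tfrac\gamma2,\,1+\tfrac\gamma2\right)+O(\gamma^2),\qquad z_{\rm P}=\left(-\gamma,\,1+\tfrac{\gamma^2}2\right)+O(\gamma^3).\tag{2}$$

The Jacobian of $R$ at P has eigenvalues $\lambda$ and $-\nu$, with $\lambda=1-\frac{10}3\gamma^2+O(\gamma^4)$ and $\nu=2+\frac83\gamma^2+O(\gamma^4)$. Their ratio is close to 2, with detuning

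$$\delta:=\nu/\lambda-2=\tfrac{28}3\gamma^2+O(\gamma^4).\tag{3}$$

The model is invariant under quarter turns and under the reflection $(x,y,\gamma)\to(-x,y,-\gamma)$. We write $Q_X$ for the open quadrant containing the attractor $X$. In $Q_{\rm A}$ we also use coordinates $(a,b)=(-x,y)$, in which $\Gamma=(-b,a)$.

## III. Large deviation theory and the quasipotential

The quasipotential $F_X(z)$ relative to $X$ is the infimum, over curves $\varphi$ from $z_X$ to $z$, of the geometric action [4,15]

$$\mathcal S_\gamma[\varphi]=\frac12\int_\varphi\big(|R|\,|dz|-R\cdot dz\big).\tag{4}$$

The attractors have equal weights by symmetry. The steady state therefore obeys $P_{\rm ss}\asymp e^{-F/\epsilon}$ with $F=\min_XF_X$ [1,4].

Optimal paths are projections of zero-energy orbits of

$$H(z,p)=|p|^2+p\cdot R(z),\tag{5}$$

and their action is $\int p\cdot dz$. Each fixed point $X$ gives a hyperbolic equilibrium $\hat X=(z_X,0)$. Its stable and unstable manifolds are Lagrangian and depend analytically on $\gamma$. A *chain* is a finite sequence of zero-energy orbits joined at equilibria. The following fact is proved in Appendix A.

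**Lemma.** *Let $\gamma$ be small and let $z$ lie in a bounded set. Then $F_X(z)$ is attained by a chain. Minimal chains have uniformly bounded length, of which $O(\rho)$ lies within distance $\rho$ of the fixed points. If $\gamma_n\to0$ and $z_n\to z$, then a subsequence of minimal chains converges in phase space to a minimal chain for $\gamma=0$.*

At equilibrium,

$$\mathcal S_0[\varphi]=U(\text{end})-U(\text{start})+\mathcal E[\varphi],\qquad \mathcal E=\frac12\int_\varphi\big(|\nabla U|\,|dz|-\nabla U\cdot dz\big)\ge0.\tag{6}$$

The excess $\mathcal E$ vanishes only on *ascending* chains, which follow $\dot z=\nabla U$. Hence $F_{\rm A}=U$ on $\overline Q_{\rm A}$ at $\gamma=0$, and $F_{\rm A}>U$ elsewhere.

For $z\in\overline Q_{\rm A}\setminus\{\rm O\}$ the minimal chain is unique, and it passes through P if $x=0$. The minimal chains to O form a family, labelled by the arrival angle $\theta\in[0,\pi/2]$ with $\tan\theta=\lim a/b$. Those with $\theta=0$ and $\theta=\pi/2$ pass through P and S respectively.

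## IV. Perturbative calculation to higher order

**Result 1.** *On any compact subset of $Q_{\rm A}$, and for small enough $|\gamma|$, we have $F=F_{\rm A}=U+\sum_{n\ge1}\gamma^nF_n$ with a convergent series. The first coefficient is that of [1],*

$$F_1=\frac{(a-b)(1+ab)}{a+b}.\tag{7}$$

*With $I=a^2(1-b^2)/[b^2(1-a^2)]$, the second is*

$$F_2=\frac12+\int_1^{a/b}\left[\frac{2(\mu^4+I)}{\mu(1+\mu)^2(\mu^2-I)}+\frac{4(1-\mu)(\mu^6+I^2)}{\mu(1+\mu)^3(\mu^2-I)^2}\right]d\mu,\tag{8}$$

*extended by continuity to $a=1$ and $a=b$. The barriers are $F_{\rm A}(z_{\rm P})=\mathcal B(\gamma)$ and $F_{\rm A}(z_{\rm S})=\mathcal B(-\gamma)$, where $\mathcal B$ is analytic near zero and*

$$\mathcal B(\gamma)=\tfrac14-\gamma+(2\ln2-1)\gamma^2+\left(\tfrac43\pi^2-12\right)\gamma^3+O(\gamma^4).\tag{9}$$

### A. Landscape

Let $\Lambda$ be the unstable manifold of $\hat{\rm A}$. At $\gamma=0$ it contains the graph $p=\nabla U$ over $Q_{\rm A}$. For small $\gamma$, any compact part of this graph persists as the graph of a gradient, analytic in $(z,\gamma)$. By the Lemma, minimal chains to a given compact set lie in such a part. So $F_{\rm A}$ is analytic there. The other $F_X$ are larger, since this is true at $\gamma=0$.

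Write $\mathcal D=\nabla U\cdot\nabla$. Expanding $H(z,\nabla F_{\rm A})=0$ gives the recursion of [12]:

$$\mathcal DF_1=-\Gamma\cdot\nabla U,\qquad \mathcal DF_n=-\Gamma\cdot\nabla F_{n-1}-\sum_{j=1}^{n-1}\nabla F_j\cdot\nabla F_{n-j}.\tag{10}$$

At $(a,b)=(1,1)$, the condition $F_{\rm A}(z_{\rm A})=0$ gives $F_1=0$ and $F_2=\frac12$. The symmetry $(a,b,\gamma)\to(b,a,-\gamma)$ gives $F_3=0$ there.

Set $\alpha=1-a^2$ and $\beta=1-b^2$. Equation (7) gives $\nabla F_1+\Gamma=2(b\beta,-a\alpha)/(a+b)^2$, and therefore

$$\mathcal DF_2=-\frac{2(a^2\alpha+b^2\beta)}{(a+b)^2}-\frac{4(a^2\alpha^2+b^2\beta^2)}{(a+b)^4}.\tag{11}$$

The quantity $I$ is constant on ascending orbits. With $\mu=a/b$,

$$\mathcal D\mu=-\mu(1-\mu^2)b^2,\qquad \alpha=\frac{1-\mu^2}{1-I},\qquad \beta=\frac{I\alpha}{\mu^2},\qquad b^2=\frac{\mu^2-I}{\mu^2(1-I)}.$$

Dividing (11) by $\mathcal D\mu$ yields the rational integrand in (8).

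### B. Barriers

At $\gamma=0$ the stable manifold of $\hat{\rm P}$ is given by $p_x=x^3-x$, $p_y=0$. It meets $\Lambda$ along $y=1$, transversally within $H=0$. This heteroclinic orbit therefore continues uniquely and analytically in $\gamma$. By the Lemma it is the minimal chain to P, so $\mathcal B$ is analytic. Reflection gives the barrier at S. The coefficients in (9) are calculated in Appendix B.

The exact barrier vanishes at $\gamma_{\rm c}$, where A and P merge. At that coupling the first-order formula gives $-0.104$, while the cubic in (9) gives $-0.004$. We do not claim that the series converges so far.

## V. Uniform quasipotential in two dimensions

Extend $F_1$ to all four open quadrants by quarter turns. This function jumps between $-1$ and $+1$ across each half-axis, and it has no limit at O.

**Result 2.** *As $\gamma\downarrow0$, uniformly on bounded sets,*

$$F(z)=U(z)+\inf_{z'}\Big[\gamma F_1(z')+\tfrac12|z-z'|^2\Big]+o(\gamma).\tag{12}$$

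*The same formula holds for $F_{\rm A}$, with $z'$ restricted to $Q_{\rm A}$, at bounded points within $O(\sqrt\gamma)$ of $Q_{\rm A}$.*

The correction to $U$ is thus the Moreau envelope of $\gamma F_1$. To prove uniformity, it suffices to treat sequences $\gamma=\gamma_n\downarrow0$ and $z_n\to z_\infty$, and we pass freely to subsequences. We first consider $F_{\rm A}$, with ${\rm dist}(z_n,Q_{\rm A})=O(\sqrt\gamma)$.

### A. Step 1: first variation and excess action

Suppose that curves $\varphi_n$ from $z_{\rm A}$ to $z_n$ converge to an ascending chain $\varphi$, with length bounds as in the Lemma. We have $\big||R|-|\nabla U|\big|\le\gamma|\Gamma|$ everywhere. Away from the fixed points,

$$|R|-|\nabla U|=-\gamma\,\Gamma\cdot\nabla U/|\nabla U|+O(\gamma^2).$$

Neighbourhoods of the fixed points of radius $\rho$ contribute $O(\rho\gamma)$ to $\mathcal S_\gamma-\mathcal S_0$. Since $U(z_{\rm A})=O(\gamma^2)$, Eqs. (4) and (6) give

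$$\mathcal S_\gamma[\varphi_n]=U(z_n)+\mathcal E[\varphi_n]+\gamma\omega+o(\gamma),\qquad \omega=-\int_\varphi\Gamma\cdot dz.\tag{13}$$

By (10), $\omega$ is the boundary value of $F_1$ from $Q_{\rm A}$ at the end of $\varphi$. If $\varphi$ ends at O, then $\omega=\tan(\theta-\pi/4)$.

To bound $\mathcal E$, let $W$ be a $C^1$ function with

$$|\nabla W|^2+\nabla U\cdot\nabla W\le0.\tag{14}$$

Then $|2\nabla W+\nabla U|\le|\nabla U|$, so $\mathcal E$ is at least the increase of $W$ along the curve.

One choice is $W=h(x)+h(-y)$. Here $h=\frac14-V$ on $[0,1]$, and $h$ is constant on either side of that interval. It shows that every point $z$ on a curve starting in $Q_{\rm A}$ satisfies

$$\mathcal E\ge h(x)+h(-y).\tag{15}$$

Near $Q_{\rm A}$ the right-hand side is $\frac12{\rm dist}(z,Q_{\rm A})^2[1-o(1)]$.

### B. Step 2: upper bound

Let $z_n'\in Q_{\rm A}$ attain the infimum up to $o(\gamma)$. Since $|F_1(z')|\le1+|z'|^2$, the vector $\Delta=z_n-z_n'$ is $O(\sqrt\gamma)$. If a coordinate of $z_\infty$ is nonzero, we may take the corresponding component of $\Delta$ to vanish. This costs only $o(\gamma)$, because $F_1$ extends continuously to $\overline Q_{\rm A}\setminus\{\rm O\}$.

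Let $\phi(t)$, $t\le0$, be the ascending orbit that ends at $z_n'$. Use the trial path $\psi=\phi+\Delta e^t$, joined to $z_{\rm A}$ at a cost $O(\gamma^2)$. Then

$$\mathcal E[\psi]\le\frac14\int_{-\infty}^0|\dot\psi-\nabla U(\psi)|^2dt=\frac14\sum_i\Delta_i^2\int_{-\infty}^0e^{2t}(2-3\phi_i^2)^2dt+O(|\Delta|^3).$$

Whenever $\Delta_i\ne0$, we have $\phi_i(t)\to0$ at each fixed $t$. Hence $\mathcal E[\psi]\le\frac12|\Delta|^2+o(\gamma)$. Equation (13), with $\omega=\lim F_1(z_n')$, gives the upper bound.

### C. Step 3: lower bound

Apply (13) to minimal chains, whose excess we call $\mathcal E_n$. Step 2 implies $\mathcal E_n=O(\gamma)$. It suffices to find $z_n'\in Q_{\rm A}$ such that $F_1(z_n')\to\omega$ and $\frac12|z_n-z_n'|^2\le\mathcal E_n+o(\gamma)$.

If $z_\infty\ne{\rm O}$, take $z_n'$ within distance $\gamma$ of the nearest point of $\overline Q_{\rm A}$, and use (15).

If $z_\infty={\rm O}$, fix a small $\rho$. In the disc $|z|\le\rho$, the coordinates

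$$Z=\left(x/\sqrt{1-x^2},\;y/\sqrt{1-y^2}\right)$$

turn the ascending flow into $\dot Z=-Z$. Let $\ell_n$ be the ray from the origin of the $Z$-plane through the last point of the chain on $|z|=\rho$. Its angle tends to $\theta$.

The function $W=\frac12(1-\rho^2)^3\,{\rm dist}(Z,\ell_n)^2$ obeys $\nabla U\cdot\nabla W=-2W$ and $|\nabla W|^2\le2W$ in the disc. So (14) holds, and $\mathcal E_n\ge W(z_n)$.

By (15), $\ell_n$ lies within an angle $O(\sqrt\gamma)$ of $Q_{\rm A}$. Because $z_n\to0$, turning it into $Q_{\rm A}$ changes its distance from $Z(z_n)$ by $o(\sqrt\gamma)$. Choose $Z(z_n')\ne0$ on the turned ray, within distance $\gamma$ of the point nearest to $Z(z_n)$. Then $F_1(z_n')\to\omega$. The map $Z$ does not shorten distances, so

$$\tfrac12|z_n-z_n'|^2\le\mathcal E_n+O(\rho^2\gamma)+o(\gamma).$$

Letting $\rho\to0$ proves the statement for $F_{\rm A}$.

Finally, suppose that ${\rm dist}(z_n,Q_X)/\sqrt\gamma\to\infty$. Then $(F_X-U)/\gamma\to\infty$, by (15) and the bound on lengths. The infimum over $z'\in Q_X$, divided by $\gamma$, also diverges. Such quadrants contribute to neither side of (12), and minimising over the others proves Result 2.

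### D. The core

Put $(a,b)=\sqrt\gamma\,(\hat a,\hat b)$ with $\hat a,\hat b\ge0$. Minimising first over $|z'|$ gives

$$\frac{F_{\rm A}-\frac12}{\gamma}\longrightarrow\min_{0\le\theta\le\pi/2}\Big[\tan\big(\theta-\tfrac\pi4\big)-\tfrac12\big(\hat a\sin\theta+\hat b\cos\theta\big)^2\Big].\tag{16}$$

The two branches of [1] correspond to the trial values $\theta=0$ and $\tan\theta=\hat a/\hat b$. At these angles the bracket has derivatives $2-\hat a\hat b$ and $\sec^2(\theta-\pi/4)$. For $\hat a\hat b>2$ neither angle is a minimum, so both branches are too high by an amount of order $\gamma$.

Write $t=\tan\theta$, $c=\hat a^2-\hat b^2$ and $d=2\hat a\hat b$. The bracket exceeds its value at $\theta=0$ by

$$\frac{t\,[(4-c)t^2-(c+d)t+4-d]}{2(1+t)(1+t^2)}.$$

The region where the indirect route is optimal therefore has a boundary in two parts:

- On the hyperbola $d=4$ with $c\le-4$, the optimal angle leaves zero continuously.
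- On the arc $(c+d)^2=4(4-c)(4-d)$ with $c+d>0$ and $d<4$, the optimal angle jumps, and (16) has a kink.

The two parts meet at $y^2=(2+2\sqrt2)\gamma$. The switch illustrated in [1], at $\gamma=0.1\gamma_{\rm c}$ and $y=0.2$, falls in the range of the arc. The arc gives $x\approx-0.26$ there, compared with the numerical value $-0.24$ reported in [1].

## VI. Singularities of the quasipotential

We now examine the switching line outside the core. Fix a compact interval $Y\subset(0,\infty)$ that contains $\sqrt{24/31}$ and $1$ in its interior.

At $\gamma=0$ the unstable manifold of $\hat{\rm P}$ is the graph $p=(0,y^3-y)$. For small $\gamma$ it is therefore a graph $p=\nabla G$ near $\{0\}\times Y$, with $G$ analytic and $G(z_{\rm P})=0$. The indirect action is $F^\curvearrowright=\mathcal B+G$.

The orbits leaving $\hat{\rm P}$ at the fast rate $\nu$ project onto a curve $x=x_0(y)$. Appendix C shows that

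$$x_0(y)=\gamma\left[y\int_0^1\frac{du}{1-(1-y^2)u^2}-\frac2y\right]+O(\gamma^2).\tag{17}$$

We write $\xi=x-x_0(y)$.

**Result 3.** *There are $\gamma_0,\xi_0,w_0>0$ such that, for $0<|\gamma|<\gamma_0$, $y\in Y$ and $|\xi|<\xi_0$,*

$$F_{\rm A}=F^\curvearrowright+\min_{0\le w\le w_0}\big[w\xi+\mathcal L(w,y)\big].\tag{18}$$

*With primes denoting $w$-derivatives, $\mathcal L=\mathcal L'=0$ at $w=0$, and uniformly in $\gamma$ and $y$,*

$$\mathcal L''=\kappa+(\kappa_0-\kappa)\,w^\delta+O(w),\qquad \kappa(y)=\frac{31y^2-24}{7y^2}+O(\gamma),\qquad \kappa_0(y)=1+O(\gamma).\tag{19}$$

*The function $\kappa$ has a single zero, $y_{\rm c}=\sqrt{24/31}+O(\gamma)$.*

*(a) For $y>y_{\rm c}$ the optimal path switches at $\xi=0$. There $\nabla F_{\rm A}$ is continuous, and $\partial_x^2F_{\rm A}$ jumps by $1/\kappa$.*

*(b) For $y<y_{\rm c}$ the optimal path switches at a single point $\xi_*$. There $\partial_xF_{\rm A}$ drops by*

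$$w_*=\big[\sqrt e+o(1)\big]\left(\frac{|\kappa|}{\kappa_0+|\kappa|}\right)^{1/\delta},\tag{20}$$

*and $0<\xi_*=O(w_*)$. In particular, for fixed $y<\sqrt{24/31}$,*

$$\lim_{\gamma\to0}\gamma^2\ln w_*=-\frac3{28}\ln\frac{24(1-y^2)}{24-31y^2}.\tag{21}$$

Equation (18) is an exact Landau theory. Its order parameter $w=p_x-\partial_xG$ is the final momentum in excess of the indirect value.

### A. Step 1: resonance at the saddle

Choose linear canonical coordinates $(u_1,u_2,s_1,s_2)$ at $\hat{\rm P}$, with $\dot u=\partial_sH$ and $\dot s=-\partial_uH$, in which the quadratic part of $H$ is $\lambda u_1s_1+\nu u_2s_2$. We normalise them so that, at $\gamma=0$,

$$x=u_1-s_1,\qquad p_x=s_1,\qquad y-1=u_2-\tfrac12s_2,\qquad p_y=2u_2.$$

In components $(x,y;p_x,p_y)$, the eigenvectors for $-\lambda$ and $+\nu$ are

$$e_{s_1}=\left(-1,\tfrac53\gamma;\,1,\tfrac13\gamma\right)+O(\gamma^2),\qquad e_{u_2}=\left(\tfrac73\gamma,1;\,\tfrac23\gamma,2\right)+O(\gamma^2).$$

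The cubic part of $H$ is $-3x_{\rm P}p_x(x-x_{\rm P})^2-3y_{\rm P}p_y(y-y_{\rm P})^2$. Its coefficient of $u_2s_1^2$ is therefore

$$r=3\gamma\left(\tfrac23-\tfrac{14}3\right)\gamma-3\left(\tfrac{50}9+\tfrac{10}9\right)\gamma^2+O(\gamma^3)=-32\gamma^2+O(\gamma^3).\tag{22}$$

Appendix C constructs a further canonical change of coordinates, jointly $C^4$ with $\gamma$, after which

$$H=\lambda u_1s_1+\nu u_2s_2+r\,u_2s_1^2+\tilde r\,u_1^2s_2+\cdots.\tag{23}$$

The dots denote a polynomial in the four displayed monomials, with no constant or linear terms. At $\gamma=0$, the quadratic part of this change involves only $(u_2,s_2)$.

The $u_2$-axis is invariant, with $\dot u_2=\nu u_2$, and it projects onto $x=x_0(y)$. We use the flow to extend the coordinates along this axis until they cover $Y$. At $\gamma=0$ we have $\dot y=y^3-y$ on the axis, so

$$u_2=\tfrac12(1-y^{-2}).\tag{24}$$

### B. Step 2: passage near the saddle

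Orbits from A arrive with $s_1>0$. Define

$$\tau=-\ln s_1,\qquad \chi=s_2/s_1^2,\qquad m=u_2s_1^2,\qquad J=u_1s_1+2u_2s_2.$$

These variables are canonical, since $u\cdot ds=-J\,d\tau+m\,d\chi$. The Hamiltonian (23) is a polynomial in $(J,m,\chi)$. For bounded $\chi$,

$$H=\lambda\big[J+\delta\,m(\chi-\chi_\infty)\big]+O(J^2+m^2),\qquad \chi_\infty=-\frac r{\lambda\delta}=\frac{24}7+O(\gamma).\tag{25}$$

Both $r$ and $\delta$ are of order $\gamma^2$, so their ratio survives as $\gamma\to0$. This is why $y_{\rm c}$ has a nontrivial limit.

Solving $H=0$ for $J(m,\chi)$ and using $\tau$ as time gives

$$\frac{d\chi}{d\tau}=\partial_mJ=-\delta(\chi-\chi_\infty)+O(m),\qquad \frac{dm}{d\tau}=-\partial_\chi J=\delta m+O(m^2).\tag{26}$$

The heteroclinic orbit has $m=0$. Let $\chi_0$ be its value of $\chi$ on a fixed section $s_1=\rho$. Then along this orbit

$$\chi=\chi_\infty+(\chi_0-\chi_\infty)(s_1/\rho)^\delta.\tag{27}$$

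At $\gamma=0$ the orbit has $y=1$ and $p_y=0$, so $s_2=O(s_1^3)$ by Step 1. In that case $\chi$ is also constant along it, and must vanish. Hence $\chi_0=O(\gamma)$.

Appendix D shows that the part of $\Lambda$ that passes the saddle is a graph over $(\sigma,v)=(s_1,u_2)$, for small $\sigma>0$ and bounded $v$. On this graph, (27) holds up to an error $O(\sigma^2|\ln\sigma|)$. Since $u_1=(J-2m\chi)/\sigma$, we obtain

$$s_2=O(\sigma^2),\qquad u_1=-v\sigma\big(2\chi_\infty-k\sigma^\delta\big)+O(\sigma^3|\ln\sigma|),\tag{28}$$

where $k=(2+\delta)(\chi_\infty-\chi_0)\rho^{-\delta}=2\chi_\infty+O(\gamma)$. These estimates may be differentiated once by $\sigma\partial_\sigma$ or $\partial_v$.

### C. Step 3: projection onto the plane

Regard $\xi$ and $w$ as functions of $(u,s)$, and denote their derivatives on the $u_2$-axis by subscripts. Both functions vanish on this axis, and $w$ vanishes on all of $s=0$. We claim that

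$$\xi_{u_1}=1+O(\gamma),\qquad \xi_{s_1}=-1+O(\gamma),\qquad w_{s_1}=1+O(\gamma),\tag{29}$$

with errors that are $O(\gamma)$ in $C^1$ along the axis.

By smoothness it suffices to take $\gamma=0$, where $\xi=x$ and $w=p_x$. Equation (23) shows that $e^t\partial_{u_1}$ and $e^{-t}\partial_{s_1}$ solve the equations linearised about the axis. In the original variables, every such solution has

$$(x,p_x)=\big(c_2e^t-c_1e^{-t},\;c_1e^{-t}\big).$$

Matching at $\hat{\rm P}$ gives $\xi_{u_1}=w_{s_1}=1$ and $\xi_{s_1}=-1+c_3u_2$. By Step 1, the expansion of $x$ has no term $u_2s_1$. So $c_3=0$, which proves (29).

Now intersect $\Lambda$ with a level set of $y$. Along this curve $v=v(y)+O(\sigma)$ and $dv/d\sigma=O(1)$, where $v(y)$ is given by (24) up to $O(\gamma)$. The chain rule and (28) give

$$\frac{dw}{d\sigma}=w_{s_1}+O(\sigma),\qquad \frac{d\xi}{d\sigma}=\xi_{s_1}-v\,\xi_{u_1}\big[2\chi_\infty-(1+\delta)k\sigma^\delta\big]+O(\sigma).$$

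We can therefore parametrise the curve by $w\in(0,w_0]$. Define $\mathcal L$ by $\xi=-\mathcal L'(w)$ and $\mathcal L(0)=0$. This yields (19), with

$$\kappa=\frac{2\chi_\infty v\,\xi_{u_1}-\xi_{s_1}}{w_{s_1}}=1-\frac{24}7\big(y^{-2}-1\big)+O(\gamma).$$

The error is $O(\gamma)$ in $C^1$, so $\kappa$ has a single zero.

Along the curve, the difference between the direct action and $F^\curvearrowright$ has differential $w\,d\xi$. This difference tends to zero with $w$ (Appendix D). It therefore equals $w\xi+\mathcal L(w)$.

Thus the direct orbits are the critical points of the bracket in (18), and the indirect chain is its endpoint $w=0$. Appendix D shows that every minimal chain is one of these. For small $w_0$ and $\gamma$, Eq. (19) gives $\mathcal L'(w_0)>w_0/2$. The other endpoint is then excluded by taking $\xi_0<w_0/2$, which proves (18).

### D. Step 4: order of the singularity

At a unique minimiser, $\partial_x(F_{\rm A}-F^\curvearrowright)=w$.

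Suppose first that $\kappa>0$. Then $\mathcal L''=\kappa(1-w^\delta)+\kappa_0w^\delta+O(w)$ is positive for small $w_0$. The minimiser is $w=0$ for $\xi\ge0$, and it grows continuously as $\xi$ becomes negative. The final momentum $\nabla F_{\rm A}$ is therefore continuous. As $\xi\uparrow0$, we have $\partial_xw=-1/\mathcal L''\to-1/\kappa$. This proves (a).

Now suppose that $\kappa<0$, and consider

$$E(w):=\Big(\frac{\mathcal L}w\Big)'=\frac1{w^2}\int_0^wt\,\mathcal L''(t)\,dt=\frac\kappa2+\frac{\kappa_0-\kappa}{2+\delta}\,w^\delta+O(w).\tag{30}$$

On $[\delta^2,w_0]$ we have $w^\delta=1+o(1)$, so both $E$ and $\mathcal L''$ are positive. On $(0,\delta^2]$,

$$wE'=\mathcal L''-2E=\frac{\delta(\kappa_0-\kappa)}{2+\delta}\,w^\delta+O(w)>0.$$

Since $E(0^+)<0$, the function $E$ has exactly one zero $w_*$, and $w_*<\delta^2$. Moreover $\mathcal L''>0$ on $[w_*,w_0]$.

Set $\xi_*=-\mathcal L(w_*)/w_*=-\min(\mathcal L/w)$. This is positive and $O(w_*)$. For $\xi>\xi_*$ the only minimiser in (18) is $w=0$.

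For $\xi<\xi_*$ the minimum is negative. At a critical point the bracket equals $-w^2E(w)$, so the minimiser exceeds $w_*$. It is unique by convexity on $[w_*,w_0]$, and it tends to $w_*$ as $\xi\uparrow\xi_*$. Hence $\partial_xF_{\rm A}$ drops by $w_*$.

Finally, Eq. (30) gives

$$w_*^\delta\big[1+O(w_*^{1-\delta})\big]=\Big(1+\frac\delta2\Big)\frac{|\kappa|}{\kappa_0+|\kappa|}.$$

Raising this to the power $1/\delta$ and using $w_*<\delta^2$ proves (20). Equation (21) follows from (3) and (19). This completes the proof of Result 3.

The coefficient (22) can be checked independently. Expanding (18) and (19) in $\gamma$ at fixed $\xi<0$ predicts a term $16(b^{-2}-1)\,a^2\ln a$ in $F_2$. The right-hand side of (11) has $a^2$-coefficient $-6-16\varpi-44\varpi^2$, with $\varpi=b^{-2}-1$. Since $\mathcal D(a^2\varpi\ln a)=-a^2\varpi$ at this order, it produces exactly the predicted term.

### E. Global quasipotential

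Take $\gamma>0$. Near the positive $y$-axis only A and B compete, and reflection gives $F_{\rm B}(x,y;\gamma)=F_{\rm A}(-x,y;-\gamma)$. By (18), $F_{\rm B}-F_{\rm A}$ is nonincreasing in $x$. For $\xi$ positive and of order $\sqrt\gamma$, Eq. (19) gives

$$F_{\rm B}-F_{\rm A}=\mathcal B(-\gamma)-\mathcal B(\gamma)-\tfrac12\xi^2\big[1+O(\sqrt\gamma)\big].$$

The two attractors therefore exchange dominance at $x=2\sqrt\gamma+O(\gamma)$, with a kink of size $2\sqrt\gamma+O(\gamma)$. The direct/indirect line lies to the left of this, where $F=F_{\rm A}$. So the singularities of Result 3, including the tricritical point, are present in the global quasipotential on each of the four half-axes.

## VII. Conclusion

We have extended the first-order landscape of [1] to a convergent expansion inside the basins and a uniform formula across their boundaries. We have also determined the order of its direct/indirect singularity.

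The switching line has structure on two scales. Within the core, $y\lesssim\sqrt\gamma$, the limiting profile (16) has an ordinary kink. At fixed $y<\sqrt{24/31}$, the kink is exponentially small in $1/\gamma^2$. It vanishes at $y_{\rm c}$ as $(y_{\rm c}-y)^{1/\delta}$, with a nonuniversal exponent $1/\delta\simeq3/(28\gamma^2)$. Above $y_{\rm c}$ the limit $\gamma\to0$ is still singular: the jump in curvature tends to $7y^2/(31y^2-24)$, whereas it equals 1 at equilibrium.

All these statements concern sufficiently small $\gamma$, and we have not estimated the thresholds. The crossover between the core and fixed $y$ is controlled only to the accuracy of Result 2. It remains open how the tricritical point moves as $\gamma$ approaches $\gamma_{\rm c}$, and how it changes in the reduced-symmetry model of [1].

## Appendix A: Minimal chains

For each of the nine fixed points, choose a smooth cutoff $\vartheta_X$ that equals one near $z_X$, with disjoint supports. Put

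$$\Sigma=\sum_X\vartheta_X\,\Gamma(z_X)\cdot(z-z_X),\qquad \tilde U=U-\gamma\Sigma,\qquad \tilde\Gamma=\Gamma-\nabla\Sigma.$$

Then $R=-\nabla\tilde U+\gamma\tilde\Gamma$. The field $\tilde\Gamma$ vanishes at the fixed points, which are nondegenerate, so $|\tilde\Gamma|\le C|R|$. Hence

$$2\mathcal S_\gamma=\tilde U(\text{end})-\tilde U(\text{start})+\int\big(|R|\,|dz|-\gamma\tilde\Gamma\cdot dz\big).$$

The last term is a Finsler length, comparable to $\int|R|\,|dz|$. It degenerates only at the fixed points, and its balls are compact. Minimisers therefore exist, by the Hopf–Rinow theorem for length spaces.

A minimiser is a simple curve, so it meets each fixed point at most once. Elsewhere it is a smooth geodesic. When parametrised by $|\dot z|=|R|$, it is a zero-energy orbit with $p=(\dot z-R)/2$, so $|p|\le|R|$. It is thus a chain.

Between its first and last visits to the $\rho$-ball about a fixed point, a minimiser has Finsler length $O(\rho^2)$. Its Euclidean length in the shell between radii $\rho/2$ and $\rho$ is therefore $O(\rho)$. Summing over dyadic shells gives the length bounds.

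The Arzelà–Ascoli theorem now gives a uniformly convergent subsequence. Since $|\mathcal S_\gamma-\mathcal S_0|\le C|\gamma|$ on these curves, lower semicontinuity shows that the limit is minimal at $\gamma=0$. The momenta also converge. Away from the fixed points this follows from Hamilton's equations, and near them from $|p|\le|R|$.

## Appendix B: Expansion of the barrier

On the line $b=1$ we have $\mathcal D=-a\alpha\,\partial_a$. Equation (11) gives

$$\partial_aF_2=\frac{2a(3-a)}{(1+a)^3},\qquad F_2(0,1)=2\ln2-\tfrac32.$$

Differentiating (11) in $b$ shows that $\psi=\partial_bF_2|_{b=1}$ satisfies

$$-a\alpha\,\frac{d\psi}{da}+2\psi=\frac{4+4a^2(1-a)}{(1+a)^2}+\frac{16a^2(1-a)^2}{(1+a)^3}.$$

With $t=(1-a)/(1+a)$, the solution that is regular at $a=1$ is $\psi=a^2\Xi/\alpha$, where

$$\Xi=16-22t-8t^2-\frac{24}{1-t}+\frac8{(1-t)^2}-32\ln(1-t).$$

It has a finite limit at $a=0$.

By (10), $\mathcal DF_3=-\nabla F_2\cdot(2\nabla F_1+\Gamma)$. On $b=1$ the second factor is $\big(1,\,-a(5-3a)/(1+a)\big)$. Hence

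$$F_3(0,1)=\int_0^1\frac{\mathcal DF_3}{a\alpha}\,da=\int_0^1\left[\frac{(1-t)^2(1+4t)}{8t^2}\,\Xi-\frac{(1+2t)(1+t)^2}{4t}\right]dt.$$

The integrand equals

$$\Big(-\tfrac{19}2+24t-\tfrac92t^2-4t^3\Big)-4\Big[\frac1t+\frac{\ln(1-t)}{t^2}\Big]-\Big(\frac8t-28+16t\Big)\ln(1-t).$$

The three groups integrate to $0$, $4$ and $\frac43\pi^2-16$. So $F_3(0,1)=\frac43\pi^2-12$.

It remains to justify evaluating these coefficients at the saddle, which lies outside the region of analyticity. Let $(\varphi_\gamma,p_\gamma)$ be the heteroclinic orbit. For each fixed time $T$ and small $\gamma$,

$$\mathcal B(\gamma)=F_{\rm A}\big(\varphi_\gamma(T)\big)+\int_T^\infty p_\gamma\cdot\dot\varphi_\gamma\,dt.$$

The orbit approaches $\hat{\rm P}$ exponentially, uniformly for complex $\gamma$ near zero. By Cauchy's estimates, as $T\to\infty$ the Taylor coefficients of the integral vanish, and those of $\varphi_\gamma(T)$ tend to those of $z_{\rm P}$.

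Through order $\gamma^3$, the first term involves only derivatives of $U$ and $F_1$, together with $F_2$, $\nabla F_2$ and $F_3$, all evaluated on $b=1$. Each has a limit at $a=0$. We may therefore substitute (2). Up to $O(\gamma^4)$, we have $U(z_{\rm P})=\frac14-\frac12\gamma^2$ and $\gamma F_1(z_{\rm P})=-\gamma+\gamma^2$. Since also $\partial_aF_2(0,1)=0$, Eq. (9) follows.

## Appendix C: Normal form at the saddle

Equation (23) is a symplectic Sternberg normal form [16]. We need joint smoothness in $\gamma$, so we give the argument, following the deformation method used there.

At $\gamma=0$ the resonant monomials are the products of $u_1s_1$, $u_2s_2$, $u_2s_1^2$ and $u_1^2s_2$. Birkhoff transformations, analytic in $\gamma$, remove all other monomials of degree below $2n$. We take generators with no resonant terms, so the coefficient $r$ is unchanged. At $\gamma=0$ the cubic part of $H$ involves only $(u_2,s_2)$, and so does the cubic generator.

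An analytic canonical map, which changes $H$ only at order $2n$ and above, straightens the invariant manifolds to $u=0$ and $s=0$. Then $H=N+\mathcal R_1+\mathcal R_2$, where $N$ is the polynomial (23), $\mathcal R_1=O(|s|^n)$ and $\mathcal R_2=O(|u|^n)$. Every monomial contains both a $u$ and an $s$.

Cut off the terms of degree at least three outside a small ball. Let $\Phi^t$ be the flow of $H_\vartheta=N+\vartheta(\mathcal R_1+\mathcal R_2)$, for $\vartheta\in[0,1]$. It contracts $s$ forwards and $u$ backwards at rate at least $\frac12$. Its derivatives of order at most 6 in $(u,s,\gamma,\vartheta)$ grow at most exponentially, with a rate independent of $n$. For large $n$, the function

$$K=\int_0^\infty\mathcal R_1\circ\Phi^t\,dt-\int_{-\infty}^0\mathcal R_2\circ\Phi^t\,dt$$

is therefore $C^6$. It is $O(|u|^n+|s|^n)$, and its derivative along $\Phi^t$ is $-\partial_\vartheta H_\vartheta$. The Hamiltonian flow of $-K$, with $\vartheta$ as time, consequently carries $N$ to $H$. This map is at least $C^4$, jointly with $\gamma$, and it agrees with the identity to second order.

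To obtain (17), expand Hamilton's equations along the $u_2$-axis to first order in $\gamma$:

$$\dot y=y^3-y,\qquad \dot p_x=-p_x+\gamma\dot y,\qquad \dot x+\dot p_x=x+p_x+\gamma y^3.$$

The homogeneous solutions $|1-y^{-2}|^{\pm1/2}$ are not differentiable at $y=1$. The differentiable solution is

$$x+p_x=\gamma\Big(y-\frac2y\Big),\qquad p_x=\gamma y\left[1-\int_0^1\frac{du}{1-(1-y^2)u^2}\right],$$

and subtraction gives (17).

## Appendix D: Estimates for the passage

By the transversality of Sec. IV B, $\Lambda$ meets the section $\tau=\tau_0:=-\ln\rho$ in a smooth graph of $\chi$ over $m$. We follow this curve under (26) in the region

$$\Omega=\{\tau\ge\tau_0,\ |m|\tau\le c_0\},$$

where $c_0$ is small. All constants below are independent of $\gamma$, because $\chi_\infty$ is bounded and $\delta>0$.

While $\chi$ is bounded, $|m|\tau$ increases along orbits in $\Omega$, and $d(1/|m|)/d\tau\le C$. So earlier values of $|m|$ are at most twice the current one. By (26), $\chi$ then differs from (27) by $O(|m|\tau)$, and it remains bounded.

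The slope $n=\partial\chi/\partial m$ of the transported curve obeys

$$\frac{dn}{d\tau}=J_{mm}+2J_{m\chi}n+J_{\chi\chi}n^2=-2\delta n+O\big(1+|mn|+m^2n^2\big).$$

For large $C$ and $c_0\le1/C$, this equation preserves the bound $|n|\le C\tau$. The transported curves therefore form a graph $\chi=X(\tau,m)$ over $\Omega$. Invariance gives $\partial_\tau X=J_m+J_\chi\,\partial_mX$, and hence

$$X-X|_{m=0}=O(|m|\tau),\qquad \partial_\tau\big(X-X|_{m=0}\big)=O(|m|\tau),\qquad \partial_mX=O(\tau).$$

Substituting $m=v\sigma^2$ and $\tau=-\ln\sigma$ proves (28) and its differentiated form. For small $\sigma$ and $v$ in the range corresponding to $Y$, these orbits stay close to the heteroclinic orbit and the $u_2$-axis. They therefore remain inside the chart.

In the chart, $p\cdot dz+u\cdot ds$ is exact. The form $u\cdot ds$ vanishes on the indirect chain, and its integral along a direct passage is $O(|m|\tau)$. So the direct action tends to $F^\curvearrowright$ as $\sigma\to0$.

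Finally, take $\gamma_0$ and $\xi_0$ small. By the Lemma, every minimal chain to a point with $y\in Y$ and $|\xi|<\xi_0$ is close to the equilibrium chain through P. It thus crosses the section on $\Lambda$ with small $m$, and afterwards stays in the chart. There are two cases:

- If it reaches $\hat{\rm P}$, it leaves along $s=0$, and its action is $F^\curvearrowright$.
- Otherwise it is a single orbit, and it cannot leave $\Omega$. On the boundary $|m|\tau=c_0$ we have $|u_2|=c_0e^{2\tau}/\tau$. Boundedness of $u_2$ would then bound $\tau$, which is impossible when the initial $m$ is small. The orbit ends near the $u_2$-axis, so it belongs to the family (28).

## References

[1] J. Schüttler, R. L. Jack and M. E. Cates, *Nonreciprocal dynamics with weak noise: aperiodic "Escher cycles" and their quasipotential landscape*, arXiv:2512.08210.

[2] Y. Avni, M. Fruchart, D. Martin, D. Seara and V. Vitelli, Phys. Rev. Lett. **134**, 117103 (2025).

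[3] M. Fruchart and V. Vitelli, *Nonreciprocal many-body physics*, arXiv:2602.11111.

[4] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 2012).

[5] R. Graham and T. Tél, Phys. Rev. A **31**, 1109 (1985); **33**, 1322 (1986).

[6] H. R. Jauslin, Physica A **144**, 179 (1987).

[7] M. I. Dykman, M. M. Millonas and V. N. Smelyanskiy, Phys. Lett. A **195**, 53 (1994).

[8] R. S. Maier and D. L. Stein, Phys. Rev. E **48**, 931 (1993); SIAM J. Appl. Math. **57**, 752 (1997).

[9] M. I. Dykman, D. G. Luchinsky, P. V. E. McClintock and V. N. Smelyanskiy, Phys. Rev. Lett. **77**, 5229 (1996).

[10] V. N. Smelyanskiy, M. I. Dykman and R. S. Maier, Phys. Rev. E **55**, 2369 (1997).

[11] O. Kogan, *Onset of singularities in the pattern of fluctuational paths of a nonequilibrium system*, arXiv:1110.2820.

[12] F. Bouchet, K. Gawędzki and C. Nardini, J. Stat. Phys. **163**, 1157 (2016).

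[13] V. N. Smelyanskiy, M. I. Dykman, H. Rabitz and B. E. Vugmeister, Phys. Rev. Lett. **79**, 3113 (1997); A. Bandrivskyy and D. G. Luchinsky, Phys. Rev. E **66**, 021108 (2002).

[14] S.-N. Chow, B. Deng and B. Fiedler, J. Dyn. Differ. Equ. **2**, 177 (1990).

[15] M. Heymann and E. Vanden-Eijnden, Commun. Pure Appl. Math. **61**, 1052 (2008).

[16] A. Banyaga, R. de la Llave and C. E. Wayne, J. Geom. Anal. **6**, 613 (1996).
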